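\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\Var{\mathbf{Var}}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\Hop{\hat{\mathcal H}_I}
\newcommand\CM{\mathscr H}
\newcommand\Sob{\mathrm H}
\newcommand\Id{\mathrm{Id}}
\newcommand\eps{\varepsilon}
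\newcommand\jap[1]{\langle #1\rangle}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title[Optimal Growth Conditions for Spectral Rigidity]
{Optimal growth conditions for spectral rigidity of Schr\"odinger operators with correlated Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a potential $V$ must grow in order to force number rigidity of the spectrum of
$-\frac12\Delta+V+\xi$ on the line or half-line, where $\xi=\Xi'$ is a stationary Gaussian noise.
For a class of noises that includes the fractional and Mat\'ern noises, we prove that a nondecreasing
lower bound $V(x)\geq U(|x|)$ guarantees rigidity if and only if
$\int^\infty U(x)/(x\Var[\Xi(x)])\dd x=\infty$. For fractional noise with Hurst index $H$,
the critical growth exponent is therefore $2H$; rigidity was previously known above the exponent $2/H$.

The sufficient condition has a version for arbitrary noise, which shows that superquadratic growth is always enough.
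Necessity is proved by showing that a Darboux transformation, which inserts one eigenvalue,
is locally nonsingular for the law of the noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be the real line or the half-line $(0,\infty)$, and let $V:I\to\R$ be a deterministic potential that
tends to infinity. Let $\xi=\Xi'$ be a centered stationary Gaussian noise, whose covariance $\gamma$ may be
a function or a distribution. This paper concerns the eigenvalues of the random Schr\"odinger operator
\begin{equation}\label{eq:op}
\Hop:=-\tfrac12\Delta+V+\xi,
\end{equation}
with a Dirichlet or Robin condition at the origin when $I=(0,\infty)$.

\subsection{Number Rigidity and Random Schr\"odinger Operators}

A point process is \emph{number rigid}, in the terminology of Ghosh and Peres \cite{GP}, if its number of
points in any bounded set can be recovered from the points outside that set.
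Gaudreau Lamarre, Ghosal and Liao \cite{GGL} proved that the spectrum of \eqref{eq:op} has this property
when $V$ grows fast enough. Their condition is $V(x)/|x|\to\infty$ for white noise. It is much more
restrictive for noises with long-range correlations: fractional noise with index $H\in(\frac12,1)$ requires
$V(x)/|x|^{2/H}\to\infty$, and the exponent for a general singular noise can be as large as $4$.
They asked which potentials give a rigid spectrum for a given noise \cite[Problem 2.29]{GGL}.
(On bounded intervals they proved that rigidity always holds, so we leave that case aside.)

\subsection{Outline of Results and Method of Proof}

We identify the optimal growth condition for a large class of correlated noises.
The precise statements are in Section \ref{sec:main}.

\begin{theorem}[Informal Statement]
Suppose that $\xi$ has a regular spectral density (Definition \ref{def:regular}), and let $U$ be positive and nondecreasing.
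The spectrum of $\Hop$ is number rigid for all potentials $V(x)\geq U(|x|)$ if and only if
\begin{equation}\label{eq:test}
\int_1^\infty\frac{U(x)}{x\,\Var[\Xi(x)]}\dd x=\infty.
\end{equation}
For an arbitrary noise, the spectrum is number rigid whenever $V(x)/x^2\to\infty$.
\end{theorem}

For example, with fractional noise the potential $|x|^{2H}/\log^b(2+|x|)$ gives a rigid spectrum exactly when $b\leq1$.

\begin{remark}
For the compactly supported covariance $\gamma(x)=(1-|x|)_+^2$ the critical exponent is $1$.
This is incompatible with the sublinear growth conditions stated in \cite{GGL} for compactly supported
covariances. We locate the source of the discrepancy in Section \ref{sec:opt}.
\end{remark}

The proof has four steps.

\noindent{\bf(i)} The Gaussian Poincar\'e inequality bounds the variance of a linear statistic in terms of the local density
of states. We estimate the latter with the Feynman-Kac formula, using a time parameter that depends on the position.

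\noindent{\bf(ii)} We average test functions over many energy scales. Hardy's inequality shows that
the variance can be made arbitrarily small when \eqref{eq:test} holds.

\noindent{\bf(iii)} For the converse, we use that the potentials $\lambda+u^2+u'$ and $\lambda+u^2-u'$ have the same
spectrum apart from the eigenvalue $\lambda$. We take $u=u_0+w$, with $u_0$ deterministic and of order $\sqrt V$.
Convergence of the integral in \eqref{eq:test} places $u_0'$ in the Cameron-Martin space of $\xi$.

\noindent{\bf(iv)} We construct a single Gaussian process $w$ for which the linear parts of \emph{both} potentials have laws equivalent to
that of $\xi$, while $w^2$ lies in the Cameron-Martin space. A theorem of Ramer \cite{Ramer} then shows that every event of probability
one contains two realizations whose spectra differ by exactly one point.

\subsection{Comparison with Previous Results and Future Work}

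The improvements of \cite{GGL} that we know of concern white noise. Linear growth was reached for the stochastic Airy operator
in \cite{GGLL}, following Bufetov's result for the determinantal case \cite{Buf}, and for its matrix-valued version in \cite{GLmatrix}.
Sharp covariance bounds for the traces of the white noise semigroup are given in \cite{DGLcov}.
Discrete operators are treated in \cite{GGLdiscrete}. Djellouli \cite{Dj} has a pathwise criterion that allows heavy tails;
its applications on the line need superquadratic growth. We are not aware of earlier sharp thresholds for
fractional or Mat\'ern noise.

Several of our tools come from earlier work. The Feynman-Kac formula is due to Gaudreau Lamarre \cite{GL}, and averaging
over scales appears in \cite{GP,HS,GGLL}. Disproving rigidity by inserting or deleting a point is familiar from
perturbed lattices \cite{HS,PS,DGLlattice}. The identity in (iii) is the Darboux-Crum transformation \cite{Crum,Deift}.
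For white noise, the effect of the Miura map $u\mapsto u^2+u'$ on measures was studied in \cite{CM,QV}, and
commutation methods are applied to white noise potentials in \cite{Mixing}. The main new ingredient here is step (iv),
which needs no Markov property of the noise.

Our results do not classify all pairs $(V,\xi)$. In particular, we prove that an individual potential gives a non-rigid spectrum only if it is smooth at infinity
and does not grow too slowly; see Section \ref{sec:opt}.

\subsection*{Organization of Paper}
Section \ref{sec:setup} contains the setup and the main results. Section \ref{sec:var} proves the sufficient condition, and Section
\ref{sec:insert} proves the converse. Appendix \ref{sec:app} collects elementary estimates on spectral densities.

\section{Setup and Main Results}\label{sec:setup}

We write $\jap x:=(1+x^2)^{1/2}$ and $\hat f(k):=\int f(x)\e^{-ikx}\dd x$, and $\Sob^s$ denotes the $L^2$-Sobolev space on $\R$.
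The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Number Rigidity}

For a point process $\Lambda$ on $\R$, let $\Lambda(A)$ be the number of points in $A$, and let $\Lambda(f):=\sum_{\lambda\in\Lambda}f(\lambda)$.
We call $\Lambda$ {\bf number rigid} if, for every bounded Borel set $A$, the variable $\Lambda(A)$ is almost surely equal to a measurable function
of the restriction of $\Lambda$ to $\R\setminus A$.

\begin{proposition}[{\cite[Theorem 6.1]{GP}, \cite[Proposition 2.2]{GGL}}]\label{prop:GP}
Suppose that $f_n\to1$ uniformly on compact sets, that $\Lambda(|f_n|)<\infty$ almost surely, and that $\Var[\Lambda(f_n)]\to0$.
Then $\Lambda$ is number rigid.
\end{proposition}

\subsection{Noise}

Let $\mathrm{PC}_c$ be the set of compactly supported c\`adl\`ag functions. The following standing assumption is equivalent, by
interpolation, to the one made in \cite{GGL}.

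\begin{assumption}\label{ass:noise}
$\xi=\Xi'$, where $\Xi$ is a continuous centered Gaussian process with stationary increments and $\Xi(0)=0$. The covariance
$\E[\xi(f)\xi(g)]=\jap{f,g}_\gamma=\iint f(x)\gamma(x-y)g(y)\dd x\dd y$ satisfies
\[\|f\|_\gamma^2:=\jap{f,f}_\gamma\leq C\big(\|f\|_1^2+\|f\|_2^2\big),\qquad f\in\mathrm{PC}_c.\]
\end{assumption}

For a positive measure $\bar\gamma$ and $f,g\geq0$, we write $\jap{f,g}_{\bar\gamma}:=\iint f(x)g(x+z)\dd x\,\bar\gamma(\mathrm dz)$.

\begin{definition}\label{def:Gamma}
A continuous nonincreasing function $\Gamma:[1,\infty)\to(0,\infty)$ is a {\bf correlation bound} for $\xi$ if there is a positive
measure $\bar\gamma$ such that $\|f\|_\gamma^2\leq\jap{f,f}_{\bar\gamma}$ for all nonnegative $f\in\mathrm{PC}_c$, and
$\bar\gamma([-x,x])\leq x\Gamma(x)$ for all $x\geq1$.
\end{definition}

\begin{remark}\label{rem:Gamma}
Every noise has a constant correlation bound: take $\bar\gamma=C(\delta_0+\mathrm dx)$. If $\gamma$ is a signed measure we may take
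$\bar\gamma=|\gamma|$, which gives $\Gamma(x)=C/x$ when $\gamma$ is finite. The bound $C/x$ also holds for every compactly supported $\gamma$.
Indeed, in that case each piece $f\mathbf 1_{[n,n+1)}$ is orthogonal to all but boundedly many others, so $\|f\|_\gamma^2\leq C\|f\|_2^2$.
\end{remark}

The converse results apply to the following class.

\begin{definition}\label{def:regular}
The noise $\xi$ is {\bf regular} if $\|f\|_\gamma^2=\frac1{2\pi}\int|\hat f(k)|^2S(k)\dd k$, where $S$ is even, and is positive and $C^1$ on $(0,\infty)$, with
\begin{enumerate}
\item[(S1)] $k|S'(k)|\leq CS(k)$ for all $k>0$;
\item[(S2)] $c\leq S(k)/S(k')\leq C(k'/k)^\theta$ for $0<k\leq k'\leq1$, for some $\theta\in[0,1)$;
\item[(S3)] $S(k)=k^{-2m+o(1)}$ as $k\to\infty$, for some $m>0$.
\end{enumerate}
In this case we set
\[a_*:=\max\Big\{\frac23,\frac1{1+m}\Big\}<1.\]
\end{definition}

Such an $S$ is integrable near zero and bounded elsewhere, so the bound in Assumption \ref{ass:noise} is automatic.

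\begin{example}[\bf Fractional]\label{ex:frac}
If $\Xi$ is a multiple of a fractional Brownian motion with index $H\in(\frac12,1)$, then $S(k)=c|k|^{1-2H}$. This noise is regular, with
$m=H-\frac12$, $a_*=2/(2H+1)$ and $\Var[\Xi(x)]\asymp x^{2H}$.
\end{example}

\begin{example}[\bf Mat\'ern]
The density $S(k)=(1+k^2)^{-m}$ is regular for every $m>0$, and $\Var[\Xi(x)]\asymp x$ for $x\geq1$. In the terminology of \cite{GGL}, this noise is
$L^p$-singular for $m\leq\frac12$ and bounded for $m>\frac12$. The case $m=1$ is the Ornstein-Uhlenbeck process.
\end{example}

\begin{example}[\bf Finite Range]\label{ex:finite}
The covariance $\gamma(x)=(1-|x|)_+^2$ has $S(k)=4(k-\sin k)/k^3$. This noise is regular, with $m=1$, $a_*=2/3$ and $\Var[\Xi(x)]\asymp x$ for $x\geq1$.
\end{example}

\subsection{Operator and Eigenvalue Point Process}

\begin{assumption}\label{ass:V}
Either $I=\R$ ({\bf Case 1}) or $I=(0,\infty)$ ({\bf Case 2}). In {\bf Case 2} we impose the Dirichlet condition $f(0)=0$ or a Robin
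condition $f'(0)+\alpha f(0)=0$, $\alpha\in\R$. The potential $V$ is bounded below, locally integrable on $\bar I$, and satisfies $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{assumption}

Assumptions \ref{ass:noise} and \ref{ass:V} are in force throughout. The operator $\Hop$ is defined by the closure of the form
\begin{equation}\label{eq:form}
f\mapsto\int_I\Big(\tfrac12(f')^2+Vf^2-\Xi\,(f^2)'\Big)\dd x-\tfrac\alpha2f(0)^2 .
\end{equation}
Here $f\in C_c^\infty(\bar I)$, or $f\in C_c^\infty(I)$ in the Dirichlet case, and the last term is present only in the Robin case.
Almost surely $\Hop$ is bounded below and has compact resolvent \cite[Propositions 2.9 and 2.10]{GL}. We denote its eigenvalues by
$\Lambda=(\Lambda_k)_{k\geq1}$ and its normalized eigenfunctions by $\Psi_k$.

\subsection{Semigroup and Feynman-Kac Formula}

Let $Z$ be a Brownian motion independent of $\xi$, reflected at $0$ in {\bf Case 2}. Let $\Pi_Z$ be its transition density and $L_t$ its local time,
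and let $\E_t^{x,y}$ denote expectation for the bridge from $x$ to $y$ in time $t$. The boundary weight $\e^{\mathcal B_t}$ is $1$ in {\bf Case 1}. It is the indicator that $Z$ avoids $0$ in the Dirichlet case,
and the exponential of $\alpha$ times the boundary local time in the Robin case. Set
\[\hat K(t;x,y):=\Pi_Z(t;x,y)\,\E_t^{x,y}\big[\e^{-\jap{L_t,V}-\xi(L_t)+\mathcal B_t}\big].\]

\begin{proposition}[{\cite[Theorem 2.24]{GL}, \cite[Lemma 4.6]{GGL}}]\label{prop:FK}
For each $t>0$, almost surely, $\hat K(t;\cdot,\cdot)$ is the integral kernel of $\e^{-t\Hop}$. Moreover, there is $t_0\in(0,1]$ such that
\begin{equation}\label{eq:expmom}
\sup_{t\leq t_0}\sup_{x\in I}\E_t^{x,x}\big[\e^{2\|L_t\|_\gamma^2+2\mathcal B_t}\big]<\infty.
\end{equation}
\end{proposition}

Splitting the bridge at its midpoint gives $\hat K(t;x,x)=\int_I\hat K(t/2;x,y)^2\dd y$. Hence, for each $t>0$, almost surely,
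\begin{equation}\label{eq:diag}
\hat K(t;x,x)=\sum_k\e^{-t\Lambda_k}\Psi_k(x)^2\qquad\text{for almost every }x.
\end{equation}

\subsection{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\xi$ be regular, fix the domain and the boundary condition, and let $U:[1,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item The spectrum of $\Hop$ is number rigid for every $V$ as in Assumption \ref{ass:V} such that $V(x)\geq U(|x|)$ for $|x|\geq1$.
\item $\displaystyle\int_1^\infty\frac{U(x)}{x\,\Var[\Xi(x)]}\dd x=\infty$.
\end{enumerate}
\end{theorem}

Each implication follows from a stronger statement. The first needs no regularity of $\xi$ or $V$.

\begin{theorem}\label{thm:rigid}
Let $\Gamma$ be a correlation bound for $\xi$, and suppose that $V(x)\geq U(|x|)$ for large $|x|$, with $U$ positive and nondecreasing.
The spectrum of $\Hop$ is number rigid if
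\begin{equation}\label{eq:suff}
\limsup_{x\to\infty}\frac{U(x)}{x^2\Gamma(x)}=\infty\qquad\text{or}\qquad\int_1^\infty\frac{U(x)}{x^2}\dd\Big(\frac1{\Gamma(x)}\Big)=\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nonrigid}
Let $\xi$ be regular. Suppose that $V$ is the restriction to $I$ of a function in $\Sob^{s_0}_{\mathrm{loc}}(\R)$ for some $s_0>m$.
Suppose also that there are $a>a_*$ and $x_0\geq1$ such that, for $|x|\geq x_0$, the potential is smooth and
\begin{equation}\label{eq:symbolV}
V(x)\geq c|x|^a,\qquad|V^{(n)}(x)|\leq C_nV(x)|x|^{-n}\quad(n\geq1).
\end{equation}
If
\begin{equation}\label{eq:conv}
\int_{I\cap\{|x|\geq x_0\}}\frac{V(x)}{|x|\,\Var[\Xi(x)]}\dd x<\infty,
\end{equation}
then the spectrum of $\Hop$ is not number rigid. In fact, for no bounded Borel set $A$ with nonempty interior is $\Lambda(A)$ determined by the spectrum outside $A$.
\end{theorem}

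For concrete noises these theorems give the following.

\begin{corollary}\label{cor:ex}
In {\bf Cases 1 \& 2}, with any of the boundary conditions above:
\begin{enumerate}
\item \textnormal{({\bf Any Noise})} The spectrum is number rigid if $V(x)/x^2\to\infty$.
\item \textnormal{({\bf Fractional})} The spectrum is number rigid if $\liminf V(x)/|x|^{2H}>0$. For $V(x)=|x|^a$ with $a>2/(2H+1)$, it is number rigid if and only if $a\geq2H$.
\item \textnormal{({\bf Short Range})} If $\gamma$ is a finite signed measure or is compactly supported, the spectrum is number rigid if $\liminf V(x)/|x|>0$.
For $\gamma(x)=\e^{-|x|}$ or $\gamma(x)=(1-|x|)_+^2$, and $V(x)=|x|^a$ with $a>2/3$, it is number rigid if and only if $a\geq1$.
\end{enumerate}
\end{corollary}

\subsection{Questions of Optimality}\label{sec:opt}

\subsubsection{The Earlier Growth Conditions}

For $\gamma$ not compactly supported, \cite[Theorem 2.23]{GGL} requires $V(x)/|x|^{2/(\mathfrak d-1)}\to\infty$, where $\mathfrak d$ is such that
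$\|L_t\|_\gamma^2$ is of order at most $t^{\mathfrak d}$. A nonzero noise has $\mathfrak d\leq2$, because
$\|L_t\|_\gamma\|\varphi\|_\gamma\geq|\int_0^t(\gamma*\varphi)(Z(s))\dd s|$ for every test function $\varphi$. Corollary \ref{cor:ex}(1) therefore contains that result.
Its hypothesis cannot be relaxed to $V(x)\geq x^2$, as the randomly shifted harmonic oscillator of \cite[Example 2.28]{GGL} shows.

For bounded and compactly supported $\gamma$, \cite[Theorems 2.23 and 2.25]{GGL} assert rigidity whenever $V(x)/|x|^{2/3}\to\infty$.
Corollary \ref{cor:ex}(3) with $\gamma(x)=(1-|x|)_+^2$ and $\frac23<a<1$ is a counterexample. The error lies in \cite[Lemma 4.7]{GGL}. For $\gamma$ supported in $[-K,K]$, that lemma gives a factor
$\exp(-(|x-y|-K)^2/2ct)$, but its proof applies only when $|x-y|\geq K$. The remaining strip has width of order $1$, and not $t^{1/2}$.
This affects neither the white noise case of \cite{GGL} nor Proposition \ref{prop:FK}.

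\subsubsection{What Is Not Proved}

Theorem \ref{thm:main} has no restriction on $U$, but Theorem \ref{thm:nonrigid} requires $a>a_*$. We use this to place $w^2$ in the Cameron-Martin space.
For the same reason the converse is stated only for $m>0$, so white noise is covered by Theorem \ref{thm:rigid} alone.
We expect a positive answer to the following question, but do not prove it.

\begin{problem}
Let $\xi$ be a fractional noise and $V(x)=|x|^a$ with $0<a\leq2/(2H+1)$. Does number rigidity fail?
\end{problem}

\section{Variance Estimates}\label{sec:var}

In this section we prove Theorem \ref{thm:rigid}. Enlarging $U$ preserves \eqref{eq:suff}, so we may take
\[U(R):=\inf\{V(x):x\in I,\ |x|\geq R\}\]
for large $R$. Then $U(R)/\log R\to\infty$. Define
\[n_E(x):=\sum_{\Lambda_k\leq E}\Psi_k(x)^2,\qquad e_R(x):=(1+|x|/R)^{-3}.\]
Functions on $I$ are extended by zero to $\R$.

\begin{lemma}\label{lem:ldos}
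For all sufficiently large $R$ and almost every $x$,
\[\E\big[n_{U(R)/2}(x)^2\big]^{1/2}\leq C\,U(R)^{1/2}e_R(x).\]
\end{lemma}

\begin{proof}
Put $E:=U(R)/2\geq1/t_0$. By \eqref{eq:diag}, $n_E(x)\leq\e^{tE}\hat K(t;x,x)$. The $L^2$ norm of $\e^{-\xi(f)}$ is $\e^{\|f\|_\gamma^2}$.
Thus Minkowski's inequality, Cauchy-Schwarz and \eqref{eq:expmom} give, for almost every $x$ and all $t\leq t_0$ of the form $2^{-n}$,
\begin{equation}\label{eq:ldos}
\E[n_E(x)^2]^{1/2}\leq Ct^{-1/2}\e^{tE}\,\E_t^{x,x}\big[\e^{-2\jap{L_t,V}}\big]^{1/2}.
\end{equation}
If $|x|\leq2R$, we take $t\in(1/2E,1/E]$. Since $V$ is bounded below, we get the bound $CE^{1/2}$.

Let $|x|>2R$. The bridge enters $\{|y|<|x|/2\}$ with probability at most $2\e^{-x^2/2t}$, by the reflection principle.
(In {\bf Case 2}, write $Z=|B|$; the endpoint $B(t)=-x$ has conditional probability at most $\e^{-2x^2/t}$.)
So \eqref{eq:ldos} is at most $Ct^{-1/2}\e^{tE}(\e^{-tU(|x|/2)}+\e^{-x^2/4t})$. Choose $t$ with
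\[t\leq\min\{t_0,|x|/\sqrt{8E}\}<2t.\]
Then $tE\leq tU(|x|/2)/2$, $tE\leq x^2/8t$ and $t^{-1/2}\leq CE^{1/4}$. The bound becomes
\[CE^{1/4}\big(\e^{-tU(|x|/2)/2}+\e^{-x^2/8}\big).\]
Since $U(|x|/2)\geq2E$, we have $tU(|x|/2)\geq c\min\{U(|x|/2),|x|\}$, which grows faster than $\log|x|$.
The last display is therefore at most $CE^{1/4}|x|^{-3}\leq CE^{1/2}e_R(x)$.
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $f$ be smooth and nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Let $G:=-\sum_kf'(\Lambda_k)\Psi_k^2\geq0$. Then
$\Var[\Lambda(f)]\leq\E[\jap{G,G}_{\bar\gamma}]$.
\end{lemma}

\begin{proof}
For large $E$ we have $0\leq\Lambda(f)\leq\int n_E$, so $\Lambda(f)$ is square integrable by Lemma \ref{lem:ldos}.
Let $(\varphi_n)\subset C_c^\infty(\R)$ be a complete orthonormal system for $\jap{\cdot,\cdot}_\gamma$. The variables $\zeta_n:=\xi(\varphi_n)$ are independent
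standard Gaussians that determine $\xi$. Increasing $\zeta_n$ by $r$ adds $rh_n$ to $\xi$, where $h_n:=\gamma*\varphi_n$. This function is bounded,
since by the Bochner-Schwartz theorem it is the Fourier transform of a finite measure.

By analytic perturbation theory, $\Lambda(f)$ is a $C^1$ function of $\zeta_n$ with derivative $-\int h_nG$; locally only finitely many eigenvalues contribute.
The Efron-Stein inequality and the one-dimensional Gaussian Poincar\'e inequality give
$\Var[\Lambda(f)]\leq\E\sum_n(\int h_nG)^2$. The function $G$ is integrable and continuous on $\bar I$. By Fatou's lemma and Bessel's inequality,
\[\sum_n\Big(\int h_nG\Big)^2\leq\liminf_{M\to\infty}\|G\mathbf 1_{[-M,M)}\|_\gamma^2\leq\jap{G,G}_{\bar\gamma}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix a smooth nonincreasing $F$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$.
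Given a large $R_0$ and a compactly supported probability measure $\pi$ on $[R_0,\infty)$, let
\[f(\lambda):=\int F\big(\lambda/U(R)\big)\,\pi(\mathrm dR).\]
Then $f=1$ on $(-\infty,U(R_0)/4]$. By Proposition \ref{prop:GP}, it is enough to show that, for each $R_0$, a suitable $\pi$ makes $\Var[\Lambda(f)]$ arbitrarily small.

We have $G\leq C\int U(R)^{-1}n_{U(R)/2}\,\pi(\mathrm dR)$. So Lemma \ref{lem:ldos} gives
$\E[G(x)^2]^{1/2}\leq C\int U(R)^{-1/2}e_R(x)\,\pi(\mathrm dR)$. For $R\leq R'$ we have $e_R*e_{R'}\leq CR\,e_{R'}$, and hence
\[\jap{e_R,e_{R'}}_{\bar\gamma}\leq CR\sum_{j\geq0}8^{-j}\bar\gamma([-2^jR',2^jR'])\leq CRR'\,\Gamma(R').\]
Lemma \ref{lem:poincare} and Cauchy-Schwarz now yield
\begin{equation}\label{eq:varbound}
\Var[\Lambda(f)]\leq C\iint\frac{RR'\,\Gamma(\max\{R,R'\})}{\sqrt{U(R)U(R')}}\,\pi(\mathrm dR)\pi(\mathrm dR').
\end{equation}

Under the first condition in \eqref{eq:suff}, a point mass $\pi$ makes this as small as we wish. Under the second, put $\tau:=1/\Gamma$,
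$\phi(R):=\sqrt{U(R)}/R$ and $M:=\int_{R_0}^{R_1}\phi^2\dd\tau$, and take $\pi:=M^{-1}\phi^2\dd\tau$ on $[R_0,R_1]$.
By Hardy's inequality, the kernel $1/\max\{\tau,\tau'\}$ has norm at most $4$ on $L^2(0,\infty)$. Thus \eqref{eq:varbound} is at most
\[\frac C{M^2}\iint_{[R_0,R_1]^2}\frac{\phi(R)\phi(R')}{\max\{\tau(R),\tau(R')\}}\dd\tau(R)\dd\tau(R')\leq\frac{4C}M,\]
and $M\to\infty$ as $R_1\to\infty$.
\end{proof}

\section{Insertion of an Eigenvalue}\label{sec:insert}

Let $\mu$ be the law of $\xi$ restricted to $I$, viewed as a Borel measure on the space of distributions $\mathscr D'(I)$. The main result of this section is the following.

\begin{theorem}\label{thm:insert}
Assume the hypotheses of Theorem \ref{thm:nonrigid}. Let $\mathcal G$ be a Borel set with $\mu(\mathcal G)=1$, and let $J$ be a nonempty open interval.
There exist $\lambda\in J$ and two realizations of the noise in $\mathcal G$ whose spectra $\Lambda$ and $\Lambda'$ satisfy $\Lambda'=\Lambda+\delta_\lambda$.
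\end{theorem}

We deduce the remaining results of Section \ref{sec:main} in Section \ref{sec:deduce}. In Section \ref{sec:strategy} we prove Theorem \ref{thm:insert} from two technical lemmas,
whose proofs occupy Sections \ref{sec:ramer} and \ref{sec:lift}.

\subsection{Proofs of Theorems \ref{thm:nonrigid} and \ref{thm:main} and Corollary \ref{cor:ex}}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:nonrigid}]
Suppose that $\Lambda(A)$ equals a function of the spectrum outside $A$ for all realizations in a set $\mathcal G$ of full measure. Theorem \ref{thm:insert} with $J\subset A$ gives
two realizations in $\mathcal G$ with the same spectrum outside $A$ and different values of $\Lambda(A)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
That (2) implies (1) follows from Theorem \ref{thm:rigid} and Lemma \ref{lem:A1}.
Suppose that the integral converges. Fix $a\in(a_*,1)$ and let $U_1(x):=U(x)+x^a$. By Lemma \ref{lem:A1}, and since $S(1/x)\geq c$ for $x\geq1$,
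\[\int_1^\infty\frac{U_1(t)}{t^2S(1/t)}\dd t<\infty.\]
Define
\[V(x):=8\int_1^\infty\frac{\jap x^2}{\jap x^2+t^2}\,U_1(t)\,\frac{\mathrm dt}t .\]
This is finite because $S(1/t)\leq Ct$. Restricting to $t\in[\jap x,2\jap x]$ shows that $V(x)\geq U_1(\jap x)$. The $n$th $x$-derivative of the kernel is bounded by
$C_n\jap x^{-n}$ times the kernel, uniformly in $t$. So $V$ is smooth and satisfies \eqref{eq:symbolV}. Finally, (S2) gives
\[\int_1^\infty\frac{\min\{1,x^2/t^2\}}{x^2S(1/x)}\dd x\leq\frac C{t\,S(1/t)},\qquad t\geq1,\]
and \eqref{eq:conv} follows by Fubini's theorem. By Theorem \ref{thm:nonrigid}, (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
The rigidity statements follow from Theorem \ref{thm:rigid} with $\Gamma(x)=C$, $Cx^{2H-2}$ and $C/x$ respectively; see Remark \ref{rem:Gamma} and Lemma \ref{lem:A1}.
The converse statements follow from Theorem \ref{thm:nonrigid}, since $|x|^a\in\Sob^s_{\mathrm{loc}}$ for all $s<a+\frac12$.
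\end{proof}

\subsection{Proof of Theorem \ref{thm:insert}}\label{sec:strategy}

The hypotheses are unchanged when $V$ and $\xi$ are doubled. We may thus work with $-\Delta+V+\xi$ for the rest of the section.

\begin{notation}\label{not}
Let $\beta:=\min\{1,m+\frac12\}$, so that $a>a_*$ means $a(\beta+\frac12)>1$. Fix $\eps\in(0,\frac14)$ so small that
\begin{equation}\label{eq:eps}
s:=m+\eps\leq s_0\qquad\text{and}\qquad a(\beta+\tfrac12-4\eps)>1,
\end{equation}
and let $N:=\lceil s\rceil$. By (S2) and (S3),
\begin{equation}\label{eq:Sbounds}
S(k)\geq c\jap k^{-2s}\quad(k\neq0),\qquad S(k)\leq C|k|^{-2m+\eps}\quad(|k|\geq1).
\end{equation}
Let $\sigma:=\sqrt S$. The Cameron-Martin space $\CM$ of $\xi$ consists of the real functions $h$ with $\hat h=\sigma\hat z$ for some $z\in L^2(\R)$, with norm $\|h\|_\CM:=\|z\|_2$.
By \eqref{eq:Sbounds}, $\Sob^s$ embeds continuously and densely in $\CM$. The Cameron-Martin space $\CM_I$ of $\mu$ consists of the restrictions to $I$ of elements of $\CM$, with the quotient norm.

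We fix smooth functions $(\chi_j)_{j\geq0}$ with $\sum_j\chi_j^2=1$, such that $\chi_j$ is supported in $\{2^{j-1}\leq\jap x\leq2^{j+1}\}$ and $|\chi_j^{(n)}|\leq C_n2^{-jn}$.
\end{notation}

\subsubsection{Step 1. Commutation}

If $q$ is the derivative of a continuous function on $\bar I$, we define $-\Delta+q$ through its form as in \eqref{eq:form}. When it is bounded below with compact resolvent, we denote its spectrum by $\Lambda[q]$ in {\bf Case 1},
and by $\Lambda^{\mathrm D}[q]$ or $\Lambda^\alpha[q]$ in {\bf Case 2}, according to the boundary condition. The next lemma is classical \cite{Crum,Deift}.

\begin{lemma}\label{lem:darboux}
Let $u$ be continuous on $\bar I$ with $\sgn(x)u(x)\to+\infty$ as $|x|\to\infty$, and let $q_\pm:=\lambda+u^2\pm u'$. In {\bf Case 1}, $\Lambda[q_-]=\Lambda[q_+]+\delta_\lambda$. In {\bf Case 2},
\[\Lambda^{u(0)}[q_-]=\Lambda^{\mathrm D}[q_+]+\delta_\lambda\qquad\text{and}\qquad\Lambda^{\mathrm D}[q_-]=\Lambda^{-u(0)}[q_+].\]
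Each identity holds as soon as the operator on its right-hand side has compact resolvent.
\end{lemma}

\begin{proof}
On test functions, the form of $-\Delta+q_\pm-\lambda$ equals $\|f'\mp uf\|_2^2$ in {\bf Case 1}, in the Dirichlet case, and in the Robin case with $\alpha=\mp u(0)$.
Let $d_\pm f:=f'\mp uf$ on the maximal domain in $L^2(I)$, and in {\bf Case 2} let $d_\pm^0$ be the restriction to $f(0)=0$. Truncation and mollification show that the
corresponding test functions are cores. In {\bf Case 1}, $d_+^*=-d_-$. In {\bf Case 2}, $(d_+^0)^*=-d_-$ and $d_+^*=-d_-^0$.

Each identity therefore compares $\lambda+dd^*$ with $\lambda+d^*d$ for a closed operator $d$. By polar decomposition, $dd^*$ and $d^*d$ are unitarily equivalent on the complements of their kernels.
The solutions of $f'\mp uf=0$ are the multiples of $\exp(\pm\int_0^xu)$. So $d_-$ has a one-dimensional kernel, while $d_+$, $d_+^0$ and $d_-^0$ are injective.
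\end{proof}

\subsubsection{Step 2. Technical Results}

We call $u_0\in C^\infty(\R)$ a {\bf profile} if, for large $|x|$,
\[\sgn(x)u_0(x)\geq c|x|^{a/2}\qquad\text{and}\qquad|u_0^{(n)}(x)|\leq C_n|u_0(x)||x|^{-n}\quad(n\geq1).\]
The first lemma provides the Gaussian perturbations of $(\lambda,u_0)$ that we use.

\begin{lemma}\label{lem:lift}
For every profile $u_0$ there is a centered Gaussian measure $\nu$, with full support in a separable Banach space $\mathbb Y$, such that:
\begin{enumerate}
\item The elements of $\mathbb Y$ are pairs $y=(\tau,w)\in\R\times C(\R)$, and $|\tau|+\|w\|_\infty\leq C\|y\|$. In {\bf Case 2}, $w(0)=0$.
\item The map $(y,\tilde y)\mapsto(w\tilde w)|_I$ is bounded and bilinear from $\mathbb Y\times\mathbb Y$ to $\CM_I$.
\item Under $\nu$, both $\mathsf L_\pm y:=(\tau+2u_0w\pm w')|_I$ have laws equivalent to $\mu$.
\end{enumerate}
\end{lemma}

The second lemma restores the quadratic term. By a {\bf Gaussian ball} we mean a set
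\[\{\xi\in\mathscr D'(I):\lim_nM_n\xi\text{ exists and has norm less than }\delta\},\]
where $\delta>0$ and the $M_n$ are continuous linear maps into a separable Banach space that converge $\mu$-almost everywhere.
A centered Gaussian vector in a separable Banach space charges every ball around the origin. Applying this in a product space, we see that
\emph{any two Gaussian balls intersect in a set of positive $\mu$-measure}.

\begin{lemma}\label{lem:ramer}
In the setting of Lemma \ref{lem:lift}, let $\mathsf L\in\{\mathsf L_+,\mathsf L_-\}$, $h\in\CM_I$ and $\Phi(y):=h+\mathsf Ly+w^2|_I$. For every sufficiently small open neighborhood $O$ of $0$ in $\mathbb Y$,
there is a Gaussian ball $B$ such that
\[\mu|_{h+B}\ll\Phi_*(\nu|_O)\ll\mu.\]
\end{lemma}

\subsubsection{Step 3. Conclusion of Proof}

We may assume that the operator is defined and has compact resolvent for every realization in $\mathcal G$.
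Given a profile $u_0$ and $\lambda_0\in\R$, define on $I$
\begin{equation}\label{eq:Phi}
\Phi_\pm(y):=\lambda_0+\tau+(u_0+w)^2\pm(u_0+w)'-V=h_\pm+\mathsf L_\pm y+w^2,
\end{equation}
where $h_\pm:=\lambda_0+u_0^2\pm u_0'-V$. As $w$ is bounded, Lemma \ref{lem:darboux} applies to $q_\pm=V+\Phi_\pm(y)$, with $\lambda=\lambda_0+\tau$.

In {\bf Case 1}, take $\lambda_0\in J$ and a profile with $u_0(x)=\sgn(x)\sqrt{V(x)-\lambda_0}$ for large $|x|$. Then $\lambda_0+u_0^2-V$ is a compactly supported element of $\Sob^s$, and
$u_0'\in\CM$ by Lemma \ref{lem:A3}. So $h_\pm\in\CM$. By Lemma \ref{lem:ramer}, for $\nu$-almost every $y$ near $0$, both $\Phi_+(y)$ and $\Phi_-(y)$ lie in $\mathcal G$, and $\lambda_0+\tau\in J$.
Such $y$ exist because $\nu$ has full support. Lemma \ref{lem:darboux} completes the proof.

In {\bf Case 2} one transformation changes the boundary condition, so we compose two. Let $\alpha$ be the Robin parameter, or $\alpha:=0$ in the Dirichlet case.
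Choose $\lambda_1=\lambda_2+1$, with $\lambda_1\in J$ in the Dirichlet case and $\lambda_2\in J$ in the Robin case. Let $v$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$, with
\[v(x)=x-\alpha x^2\quad\text{near }0,\qquad v(x)=2\sqrt{V(x)-\tfrac12(\lambda_1+\lambda_2)}\quad\text{for large }x.\]
Put $p:=(v'-1)/v$, $u_1:=(v+p)/2$ and $u_2:=(v-p)/2$. Near zero, $p=-2\alpha/(1-\alpha x)$. So $u_1$ and $u_2$ are smooth on $[0,\infty)$, with $u_1(0)=-\alpha$ and $u_2(0)=\alpha$.
At infinity $p^{(n)}=O(x^{-n-1/3})$, since $a>2/3$. Hence $u_1$ and $u_2$ extend to profiles on $\R$. From $u_1^2-u_2^2=v'-1$ we get
\begin{equation}\label{eq:match}
\lambda_1+u_1^2-u_1'=\lambda_2+u_2^2+u_2'\qquad\text{on }I.
\end{equation}

Let $\nu_i$, $\Phi_\pm^i$ and $h_\pm^i$ be the objects associated with $(\lambda_i,u_i)$ by Lemma \ref{lem:lift} and \eqref{eq:Phi}. For large $x$,
\[\lambda_1+u_1^2-V=\tfrac12v'+\tfrac14p^2,\qquad\lambda_2+u_2^2-V=-\tfrac12v'+\tfrac14p^2.\]
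Thus each $h_\pm^i$ is locally in $\Sob^s$, and is a linear combination of $v'$, $p'$ and $p^2$ near infinity. The last two are in $\Sob^N$ there.
By Lemma \ref{lem:A3}, $h_\pm^i\in\CM_I$. By \eqref{eq:match}, $h_-^1=h_+^2=:h$.

Take neighborhoods $O_i$ of $0$ so small that Lemma \ref{lem:ramer} applies to both maps $\Phi_\pm^i$, and that $\lambda_i+\tau\in J$ on $O_i$ if $\lambda_i\in J$.
There is a $\sigma$-compact set $K_i\subset O_i$ of full $\nu_i$-measure in $O_i$ on which both maps take values in $\mathcal G$.
The sets $\Phi_-^1(K_1)$ and $\Phi_+^2(K_2)$ are $\sigma$-compact, hence Borel. By Lemma \ref{lem:ramer}, they contain $\mu$-almost every point of $h+B_1$ and $h+B_2$ respectively, for two Gaussian balls $B_1,B_2$.
The Cameron-Martin theorem gives $\mu(h+(B_1\cap B_2))>0$. We can therefore find $y_i=(\tau_i,w_i)\in K_i$ with $\Phi_-^1(y_1)=\Phi_+^2(y_2)$. Set
\[q_0:=V+\Phi_+^1(y_1),\qquad q_1:=V+\Phi_-^1(y_1)=V+\Phi_+^2(y_2),\qquad q_2:=V+\Phi_-^2(y_2).\]
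Since $w_i(0)=0$, Lemma \ref{lem:darboux} gives
\begin{align*}
\Lambda^{\mathrm D}[q_2]&=\Lambda^{-\alpha}[q_1]=\Lambda^{\mathrm D}[q_0]+\delta_{\lambda_1+\tau_1}&&\text{(Dirichlet)},\\
\Lambda^\alpha[q_2]&=\Lambda^{\mathrm D}[q_1]+\delta_{\lambda_2+\tau_2}=\Lambda^\alpha[q_0]+\delta_{\lambda_2+\tau_2}&&\text{(Robin)}.
\end{align*}
Both $q_0-V$ and $q_2-V$ lie in $\mathcal G$, so Theorem \ref{thm:insert} follows.

\subsection{The Quadratic Term: Proof of Lemma \ref{lem:ramer}}\label{sec:ramer}

We use the following theorem.

\begin{theorem}[Ramer \cite{Ramer}]\label{thm:ramer}
Let $\nu$ be a centered Gaussian measure with full support in a separable Banach space $\mathbb Y$, and let $\mathscr K$ be its Cameron-Martin space.
Let $T=\Id+F$ be a homeomorphism of an open set $O$ onto an open set. Suppose that $F:O\to\mathscr K$ is continuous, that its derivative $DF(y):\mathscr K\to\mathscr K$ along $\mathscr K$ exists and is
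continuous in $y$ in Hilbert-Schmidt norm, and that $\Id+DF(y)$ is invertible for all $y\in O$. Then $T_*(\nu|_O)$ is equivalent to $\nu|_{T(O)}$.
\end{theorem}

By the Cameron-Martin theorem we may assume that $h=0$. The measure $\mathsf L_*\nu$ has Cameron-Martin space $\mathsf L\mathscr K$, and equivalent Gaussian measures have the same Cameron-Martin space \cite{Bog}.
So $\mathsf L$ maps $\mathscr K$ onto $\CM_I$. It is bounded by the closed graph theorem, and thus has a bounded right inverse $\mathsf J:\CM_I\to\mathscr K$.
Put $F(y):=\mathsf J(w^2|_I)$ and $T:=\Id+F$. Then $\Phi=\mathsf L\circ T$.

The map $F:\mathbb Y\to\mathscr K$ is a bounded quadratic map, so $T$ is a diffeomorphism near $0$. Let $Y$ have law $\nu$.
For any bounded linear $A:\mathbb Y\to\mathscr K$,
\[\|A|_{\mathscr K}\|_{\mathrm{HS}}^2=\E\|AY\|_{\mathscr K}^2\leq\|A\|^2\,\E\|Y\|^2.\]
Hence $y\mapsto DF(y)$ is a bounded linear map into the Hilbert-Schmidt operators. Theorem \ref{thm:ramer} therefore applies for small $O$, and shows that $\Phi_*(\nu|_O)$ is equivalent to $\mathsf L_*(\nu|_{T(O)})$.
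In particular $\Phi_*(\nu|_O)\ll\mu$.

For the other relation, let $(\varphi_n)$ be dense in $C_c^\infty(I)$. The conditional expectation of $Y$ given $\mathsf LY(\varphi_1),\dots,\mathsf LY(\varphi_n)$ has the form $M_n\mathsf LY$, with
$M_n:\mathscr D'(I)\to\mathbb Y$ continuous and linear. By martingale convergence, $M_n$ converges to a limit $M$ almost everywhere for $\mathsf L_*\nu$, and hence for $\mu$. The centered Gaussian vector
$Y^\perp:=Y-M\mathsf LY$ is independent of $\mathsf LY$. Choose $\delta$ so that $T(O)$ contains the ball of radius $2\delta$ around $0$, and let $B:=\{\xi:\|M\xi\|<\delta\}$. For Borel $E\subset B$,
\[\mathbf P[Y\in T(O),\ \mathsf LY\in E]\geq\mathbf P[\|Y^\perp\|<\delta]\;\mathbf P[\mathsf LY\in E].\]
This is positive whenever $\mu(E)>0$, which proves the lemma.

\subsection{The Gaussian Process: Proof of Lemma \ref{lem:lift}}\label{sec:lift}

Let $b(x,k)=\overline{b(x,-k)}$ be a symbol whose $x$-derivatives of all orders $n\geq0$ are bounded, locally in $x$ and uniformly in $k$. Define $T_b:L^2(\R)\to\mathscr D'(\R)$ by
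\[T_bz(x):=\frac1{2\pi}\int\e^{ikx}b(x,k)\sigma(k)\hat z(k)\dd k.\]
We write $b(x,D)$ for the same operator without the factor $\sigma$. Note that $T_1:L^2\to\CM$ is unitary.
Let $\xi_b:=\sum_n\zeta_nT_bz_n$, where $(z_n)$ is an orthonormal basis of $L^2$ and the $\zeta_n$ are independent standard Gaussians. Thus $\xi_1$ has the law of $\xi$.
Since $\|\e^{ik\cdot}f\|_{\Sob^s}\leq C\jap k^s\|f\|_{\Sob^N}$,
\begin{equation}\label{eq:HS}
\E\|\xi_b\|_{\Sob^s}^2=\|T_b\|_{\mathrm{HS}(L^2,\Sob^s)}^2\leq C\int\jap k^{2s}\|b(\cdot,k)\|_{\Sob^N}^2S(k)\dd k.
\end{equation}
We call $b$ {\bf negligible} if $\|b(\cdot,k)\|_{\Sob^N}\leq C/\jap k$. By \eqref{eq:Sbounds}, $\jap k^{2s}S(k)\leq C|k|^{3\eps}$ for $|k|\geq1$. So $T_b:L^2\to\CM$ is Hilbert-Schmidt when $b$ is negligible.

Let $r\geq1$ be smooth with $r=2|u_0|$ for large $|x|$. Let $\eta$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The main part of $w$ will be $\xi_g$, where
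\[g(x,k):=\frac{\eta(x)}{r(x)+ik}-\frac{1-\eta(x)}{r(x)-ik}.\]
We have
\begin{equation}\label{eq:g}
|\partial_x^ng(x,k)|\leq\frac{C_n\jap x^{-n}}{r(x)+|k|},\qquad n\geq0,
\end{equation}
so $\partial_xg$ is negligible. The symbol
\[(2u_0+ik)g-1=\eta\,\frac{2u_0-r}{r+ik}-(1-\eta)\,\frac{2u_0+r}{r-ik}\]
is compactly supported in $x$, so it is negligible too. Setting $\omega:=1-2ikg$, we conclude that
\begin{equation}\label{eq:parametrix}
(2u_0+\partial_x)T_g-T_1\quad\text{and}\quad(2u_0-\partial_x)T_g-T_\omega\quad\text{are Hilbert-Schmidt from $L^2$ to $\CM$.}
\end{equation}

\subsubsection{The Operator $T_\omega$}

We claim that
\begin{equation}\label{eq:claim}
T_\omega:L^2\to\CM\text{ is bounded, and }T_\omega T_\omega^*-\Id\text{ is Hilbert-Schmidt on }\CM.
\end{equation}

We first prove the analogous statement for $\Omega:=\omega(x,D)$ on $L^2$. We have
\[\omega=-1+\eta\,\frac{2r}{r+ik}+(1-\eta)\,\frac{2r}{r-ik}.\]
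Replacing $\eta$ by $\mathbf 1_{\{x>0\}}$ changes $\omega$ by an element of $L^2(\R^2)$, and so changes $\Omega$ by a Hilbert-Schmidt operator. The result is $P-\Id$, where $P$ has kernel
\[P(x,y)=2r(x)\e^{-r(x)|x-y|}\mathbf 1_{\{x(x-y)>0\}}.\]
It suffices to show that the symmetric kernel $Q$ of $PP^*-P-P^*$ is square integrable. This also gives boundedness, because $\|(P^*-\Id)f\|_2^2=\|f\|_2^2+\jap{f,Qf}$ for $f\in C_c(\R)$.
For $0<y<x$, direct integration gives
\[Q(x,y)=2r(x)\e^{-r(x)(x-y)}\,\frac{r(y)-r(x)}{r(y)+r(x)}.\]
The fraction is at most $|\log r(x)-\log r(y)|\leq C(x-y)/\jap y$ in absolute value. As $r\geq1$, we get $|Q(x,y)|\leq C\jap y^{-1}\e^{-(x-y)/2}$, which is square integrable. The region $x<y<0$ is similar.
For $y<0<x$ we have $|Q(x,y)|\leq Cr(x)r(y)\jap{x-y}\e^{-|x|-|y|}$, and $r$ grows at most polynomially. Thus $\Omega$ is bounded and $\Omega\Omega^*-\Id$ is Hilbert-Schmidt.

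We next show that $T_\omega=T_1(\Omega+E)$ with $E$ Hilbert-Schmidt on $L^2$, which implies \eqref{eq:claim}.
Take $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$. Put $g_n(x,k):=\psi(x/n)g(x,k)$, $\omega_n:=1-2ikg_n$ and $\Omega_n:=\omega_n(x,D)$.
By \eqref{eq:g}, $\|\partial_xg_n(\cdot,k)\|_{\Sob^N}\leq C/\jap k$ uniformly in $n$. For $\hat z$ compactly supported, taking Fourier transforms gives $T_{\omega_n}z=T_1(\Omega_n+E_n)z$, where $E_n$ acts on $\hat z$ with kernel
\[E_n(k',k)=\frac{-ik}\pi\,\hat g_n(k'-k,k)\Big(\frac{\sigma(k)}{\sigma(k')}-1\Big),\]
and $\hat g_n$ is the Fourier transform in the first variable. By Lemma \ref{lem:A2},
\[|E_n(k',k)|\leq C\jap{k'-k}^s\,|k'-k|\,|\hat g_n(k'-k,k)|.\]
By Plancherel's theorem, $\|E_n\|_{\mathrm{HS}}^2\leq C\int\|\partial_xg_n(\cdot,k)\|_{\Sob^N}^2\dd k\leq C$. Along a subsequence, $E_n$ converges weakly to a Hilbert-Schmidt operator $E$.
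Also $\Omega_n=\Id+\psi(\cdot/n)(\Omega-\Id)$ converges strongly to $\Omega$, and $T_{\omega_n}z\to T_\omega z$ in $\mathscr D'$. Hence $T_\omega z=T_1(\Omega+E)z$, and this extends to all $z$ by density.

\subsubsection{The Banach Space}

Let $\rho_j:=2^{aj/2}$, so that $r\geq c\rho_j$ within distance $1$ of the support of $\chi_j$. By \eqref{eq:HS} and \eqref{eq:g},
\[\E\|\chi_j\xi_g\|_{\Sob^s}^2\leq C2^j\int\frac{\jap k^{2s}S(k)}{(\rho_j+|k|)^2}\dd k\leq C2^j\rho_j^{-1+3\eps}.\]
Next, \eqref{eq:Sbounds} gives $S(k)\leq C|k|^{1-2\beta+\eps}$ for $|k|\geq1$. For $x$ in the support of $\chi_j$ and $0<|x-y|\leq1$, it follows from \eqref{eq:g} that
\[\E[\xi_g(x)^2]+\frac{\E[(\xi_g(x)-\xi_g(y))^2]}{|x-y|^\eps}\leq C\int\frac{\jap k^\eps S(k)}{(\rho_j+|k|)^2}\dd k\leq C\rho_j^{-2\beta+2\eps}.\]
By Kolmogorov's criterion and the equivalence of Gaussian moments, $\xi_g$ is continuous, and the supremum of $|\chi_j\xi_g|$ over a unit interval has $L^q$ norm at most $C_q\rho_j^{-\beta+\eps}$ for every $q<\infty$.
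The support of $\chi_j$ is covered by $C2^j$ such intervals. Taking $q$ large, we obtain
\begin{equation}\label{eq:AB}
\E\|\chi_j\xi_g\|_\infty\leq CA_j,\qquad\E\|\chi_j\xi_g\|_{\Sob^s}\leq CB_j,
\end{equation}
where $A_j:=\rho_j^{-\beta+2\eps}$ and $B_j:=2^{j/2}\rho_j^{-1/2+2\eps}$. By \eqref{eq:eps}, $A_jB_j$ decays geometrically.

Put $W_j:=(B_j/A_j)^{1/2}\geq1$, and let $\mathbb X$ be the separable Banach space of continuous functions with
\[\|w\|_{\mathbb X}:=\sum_j\Big(W_j\|\chi_jw\|_\infty+W_j^{-1}\|\chi_jw\|_{\Sob^s}\Big)<\infty.\]
Then $\|w\|_\infty\leq\|w\|_{\mathbb X}$ and $\E\|\xi_g\|_{\mathbb X}\leq C\sum_j(A_jB_j)^{1/2}<\infty$. Write $w\tilde w=\sum_j(\chi_jw)(\chi_j\tilde w)$ and apply the product estimate
$\|f\tilde f\|_{\Sob^s}\leq C(\|f\|_\infty\|\tilde f\|_{\Sob^s}+\|\tilde f\|_\infty\|f\|_{\Sob^s})$ \cite[Corollary 2.54]{BCD}. This gives
\begin{equation}\label{eq:product}
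\|w\tilde w\|_{\Sob^s}\leq C\|w\|_{\mathbb X}\|\tilde w\|_{\mathbb X}.
\end{equation}

\subsubsection{The Measure $\nu$}

Let $b_0$ be smooth, zero near the origin, and equal to $-1/(2u_0)$ for large $|x|$. It obeys the bounds \eqref{eq:AB}, so $b_0\in\mathbb X$. Moreover $1+2u_0b_0\pm b_0'\in\Sob^N$.
Fix $\varphi_0\in C_c^\infty(\R)$ with $\varphi_0(0)=1$. Let $(\varphi_n)_{n\geq1}$ be dense in $C_c^\infty(\R)$ in {\bf Case 1}, and dense in $\{\varphi\in C_c^\infty(\R):\varphi(0)=0\}$ in {\bf Case 2}.
Choose $\eps_n>0$ with $\sum_n\eps_n(\|\varphi_n\|_{\mathbb X}+\|2u_0\varphi_n\pm\varphi_n'\|_{\Sob^s})<\infty$ for both signs.
With further independent standard Gaussians $\tau,\zeta_1',\zeta_2',\dots$, set
\[w:=\xi_g-\xi_g(0)\varphi_0+\tau b_0+\sum_{n\geq1}\eps_n\zeta_n'\varphi_n.\]
Let $\nu$ be the law of $(\tau,w)$ in $\R\times\mathbb X$, and let $\mathbb Y$ be its support, which is a closed subspace. Property (1) is clear, and (2) follows from \eqref{eq:product}.

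It remains to prove (3). The variable $\mathsf L_\pm(\tau,w)$ is the Gaussian series of a linear map $\mathsf T_\pm$ defined on $L^2\oplus\R\oplus\ell^2$.
By \eqref{eq:parametrix} and the choices above, $\mathsf T_+$ and $\mathsf T_-$ are Hilbert-Schmidt perturbations, as maps into $\CM_I$, of $\mathsf RT_1$ and $\mathsf RT_\omega$ respectively.
Here $\mathsf R:\CM\to\CM_I$ is restriction, and $\mathsf R\mathsf R^*=\Id$. By \eqref{eq:claim}, $\mathsf T_\pm\mathsf T_\pm^*-\Id$ is Hilbert-Schmidt.
By the Feldman-H\'ajek theorem \cite{Bog}, the law of $\mathsf L_\pm(\tau,w)$ is then equivalent to $\mu$ provided that $\mathsf T_\pm\mathsf T_\pm^*$ is injective.

So let $h\in\CM_I$ be orthogonal to the range of $\mathsf T_\pm$. The functional $f(\varphi):=\jap{h,\mathsf R\varphi}_{\CM_I}$ is an element of $\Sob^{-s}$ supported in $\bar I$.
It satisfies $f(2u_0\varphi_n\pm\varphi_n')=0$ for all $n\geq1$. Hence $2u_0f\mp f'$ vanishes in {\bf Case 1}, and is a multiple of $\delta_0$ in {\bf Case 2}. In both cases, for some $\kappa\in\R$,
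\[f(x)=\kappa\,\mathbf 1_I(x)\exp\Big(\pm2\int_0^xu_0\Big).\]
With the upper sign this is not tempered unless $\kappa=0$. With the lower sign, orthogonality to the $\tau$ direction and integration by parts give
\[0=f(1+2u_0b_0-b_0')=\int f,\]
so again $\kappa=0$. Since $\Sob^s$ is dense in $\CM$, we get $h=0$. This completes the proof of Lemma \ref{lem:lift}.

\appendix

\section{Spectral Density Bounds}\label{sec:app}

Throughout this appendix $\xi$ is regular. In the last two lemmas we use Notation \ref{not}.

\begin{lemma}\label{lem:A1}
For $x\geq1$, $\Var[\Xi(x)]\asymp xS(1/x)$. For large $C$, the function $\Gamma(x):=C\int_0^{1/x}S(k)\dd k$ is a correlation bound, and $(1/\Gamma)'(x)\asymp x/\Var[\Xi(x)]$.
\end{lemma}

\begin{proof}
By (S2) and (S3), $\int_0^{1/x}S\asymp S(1/x)/x$ and $\sup_{k\geq1/x}S(k)\asymp S(1/x)$. Splitting
\[\Var[\Xi(x)]=\frac2\pi\int\frac{\sin^2(kx/2)}{k^2}S(k)\dd k\]
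at $|k|=1/x$ gives the first claim. Differentiation gives $(1/\Gamma)'(x)\asymp1/S(1/x)$, which is the last claim.

Let $S_j:=\sup_{k\geq2^{-j}}S(k)$ and $p_j(x):=2^{-j}\exp(-2^{1-j}|x|)$, and set
\[\bar\gamma:=S_0\delta_0+2\sum_{j\geq1}(S_j-S_{j-1})\,p_j(x)\dd x.\]
We have $\hat p_j(k)=(1+4^{j-1}k^2)^{-1}\geq\frac12\mathbf 1_{\{|k|\leq2^{1-j}\}}$. Hence $S_0+2\sum_j(S_j-S_{j-1})\hat p_j\geq S$, and so $\|f\|_\gamma^2\leq\jap{f,f}_{\bar\gamma}$ for $f\geq0$.
For $2^n\leq x<2^{n+1}$, (S2) gives
\[\bar\gamma([-x,x])\leq2S_n+4x\sum_{j>n}2^{-j}S_j\leq CS(1/x).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:A2}
For all $k,k'\neq0$,
\[\Big|\frac{\sigma(k)}{\sigma(k')}-1\Big|\leq C\,\frac{|k-k'|}{|k|}\,\jap{k-k'}^s.\]
\end{lemma}

\begin{proof}
If $|k-k'|\leq|k|/2$, this follows from (S1). Otherwise $|k|,|k'|\leq\ell:=3|k-k'|$, and it suffices to show that $\sigma(k)/\sigma(k')\leq C\jap\ell^s\ell/|k|$.
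If $\ell\leq1$, then (S2) gives $\sigma(k')\geq c\sigma(\ell)$ and $\sigma(k)\leq C(\ell/|k|)\sigma(\ell)$. If $\ell>1$, then $\sigma(k')\geq c\ell^{-s}$ by \eqref{eq:Sbounds}, and $\sigma(k)\leq C(1+|k|^{-1/2})\leq C\ell/|k|$.
\end{proof}

\begin{lemma}\label{lem:A3}
Assume \eqref{eq:symbolV} and \eqref{eq:conv}, and let $\lambda\in\R$. Suppose that $v\in C^\infty(\R)$ is a constant multiple of $\sqrt{V-\lambda}$ near each infinite end of $I$, and vanishes near $-\infty$ in {\bf Case 2}. Then $v'\in\CM$.
\end{lemma}

\begin{proof}
Let $f_j:=\chi_j^2v'$. Each $f_j$ lies in $C_c^\infty\subset\CM$, so only large $j$ matter. Let $\kappa_j^2$ be the supremum of $V$ on $I\cap\operatorname{supp}\chi_j$, and let $D_j^2:=\kappa_j^22^{-j}/S(2^{-j})$.
By \eqref{eq:symbolV}, $V$ varies by a bounded factor on each dyadic interval. So \eqref{eq:conv} and Lemma \ref{lem:A1} give $\sum_jD_j^2<\infty$.

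Integration by parts and \eqref{eq:symbolV} give $|\hat f_j(k)|\leq C_n\kappa_j(1+2^j|k|)^{-n}$ for all $n$. By (S1) and (S2), $S(k)\geq cS(2^{-j})(1+2^j|k|)^{-C}$. For $i\leq j$ it follows that
\[|\jap{f_i,f_j}_\CM|\leq C\,\frac{\kappa_i\kappa_j2^{-j}}{S(2^{-j})}\leq C\,2^{-(j-i)/2}D_iD_j,\]
where the last step uses $S(2^{-i})\leq CS(2^{-j})$. Hence $v'=\sum_jf_j$ converges in $\CM$.
\end{proof}

\end{document}
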